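\documentclass[a4paper]{article}

\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}
\newtheorem{Cor}[Teo]{Corollary}
\newtheorem{Pro}[Teo]{Proposition}
\newtheorem{Lem}[Teo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Teo]{Remark}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathfrak m}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}

\begin{document}

\title{On the relation between one-point and multipoint Seshadri constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
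\maketitle

\begin{abstract}
Let $\eps_d(L,r)$ be the $d$-dimensional Seshadri constant of an ample divisor
$L$ at $r$ very general points of a complex projective variety of dimension
$n>d$, and put $\delta_d(L,r)=1-r\,\eps_d(L,r)^n/L^n$. The inequalities of
J.~Ro\'e and of Ro\'e and J.~Ross give at best
$\delta_d(L,qs)\le\delta_d(L,q)$. We prove that for large $s$
$$\delta_d(L,qs)\le\delta_d(L,q)^{cs^\kappa},\qquad \kappa=\frac{n-d}{d(n-1)},$$
and that $\kappa$ is optimal. Once $s^\kappa(1-\delta_d(L,q))$ exceeds a
constant, the power $cs^\kappa$ can be replaced by $\exp(cqs)$. We also express
every $\eps_d(L,r)$, up to a bounded factor, in terms of one-point constants.
All constants and thresholds depend only on $n$.
\end{abstract}

\section{Introduction}

Throughout, $X$ is an irreducible complex projective variety of dimension
$n\ge2$ and $L$ is an ample divisor on it. For $1\le d\le n$, the
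$d$-dimensional Seshadri constant at distinct smooth points $p_1,\dots,p_r$ is
defined by
$$\eps_d(L,p_1,\dots,p_r)^d=\inf_Z\frac{L^d\cdot Z}{\sum\mult_{p_i}Z},$$
the infimum being over effective $d$-cycles through at least one of the points.
It takes its largest value, written $\eps_d(L,r)$, at very general points
\cite[\S2]{RR}. One has (see Remark \ref{monotone})
\begin{equation}\label{chain}
0<\eps_1(L,r)\le\eps_2(L,r)\le\dots\le\eps_n(L,r)=\sqrt[n]{L^n/r}.
\end{equation}
We measure the distance to this upper bound by the scale-invariant numbers
$$\nu_d(L,r)=\frac{r\,\eps_d(L,r)^n}{L^n},\qquad \delta_d(L,r)=1-\nu_d(L,r),$$
and call $\delta_d$ the \emph{defect}.

Nagata's conjecture \cite{Nag} says that the defect of $r\ge9$ points of the
plane is zero, and Szemberg's generalization \cite{Sze} says that
$\delta_1(L,r)=0$ on any variety when $r$ is large. Both were proved in 2026 by
OpenAI \cite{OAI}. In the form given by A.~Ito \cite[Theorem 1.1]{Ito} (see also
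\cite{LU}), the defect vanishes for $r\ge3^n$ on $\P^n$, and for
$r\ge2^nm^nL^n$ on any other variety, provided $mL$ is base point free. This
threshold depends on the global geometry of the linear systems $|mL|$. The
bounds that interest us here depend on Seshadri constants alone, and the model
is the following.

\begin{Teo}[Ro\'e, Ro\'e--Ross]\label{rr}
For all $q,s\ge1$,
$$\eps_d(L,qs)\ge\eps_d(L,q)\,\eps_d(\O_{\P^n}(1),s).$$
\end{Teo}

The case $q=1$, $d=n-1$ is the main theorem of \cite{Roe}, the case $d=1$ goes
back to P.~Biran \cite{Bir}, and the general statement is in \cite{RR}. For
$s\ge3^n$ the last factor is now known to be maximal, and the theorem reads
\begin{equation}\label{old}
\delta_d(L,qs)\le\delta_d(L,q).
\end{equation}
Our main result is that the right-hand side can be raised to a large power.

\begin{Teo}\label{main}
There are positive constants $c$, $C$, $s_0$, depending only on $n$, with the
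following properties. Let $1\le d\le n-1$, $\kappa=\frac{n-d}{d(n-1)}$ and
$q\ge1$.
\begin{enumerate}
\item[(i)] If $s\ge s_0$, then $cs^\kappa\ge2$ and
$$\delta_d(L,qs)\le\delta_d(L,q)^{cs^\kappa}.$$
\item[(ii)] If $s^\kappa\nu_d(L,q)\ge C$, then
$$\delta_d(L,qs)\le\delta_1(L,qs)\le\delta_d(L,q)^{\exp(cqs)}.$$
\end{enumerate}
In neither statement can $\kappa$ be replaced by a larger number.
\end{Teo}

In particular, for $s\ge s_0$ equality holds in Theorem \ref{rr} only when
$\eps_d(L,q)$ is already maximal. The exponent $\kappa$ comes from a two-sided
estimate, valid for every number of points. In its statement $\eps_0(L,1)^0$
stands for $1$.

\begin{Teo}\label{order}
For all $r\ge1$ and $1\le d\le n-1$, the ratio of $\eps_d(L,r)^d$ to
$$\min_{0\le j\le d}\ \bigl(\eps_j(L,1)^j\bigr)^{\frac{n-d}{n-j}}
\Bigl(\frac{L^n}{r}\Bigr)^{\frac{d-j}{n-j}}$$
lies between two positive constants that depend only on $n$.
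\end{Teo}

In the situation of \cite{Roe}, the factor $r^{-1/n}$ contributed by $\P^n$ is
thus improved by a power of $r$, until the upper bound \eqref{chain} takes over:

\begin{Cor}\label{power}
There is $c=c(n)>0$ such that, for every smooth point $p\in X$ and every
$r\ge1$,
$$\eps_{n-1}(L,r)\ge c\,\min\Bigl\{\sqrt[n]{L^n/r},\ \
\eps_{n-1}(L,p)\,r^{-\frac{n-2}{(n-1)^2}}\Bigr\}.$$
\end{Cor}

For ordinary Seshadri constants we obtain the following.

\begin{Cor}\label{double}
There are $c',C'>0$, depending only on $n$, such that
$$\eps_1(L,r)\ge\bigl(1-\exp(-\exp(c'r))\bigr)\sqrt[n]{L^n/r}$$
whenever $r\ge C'L^n/\eps_1(L,p)^n$ for some smooth point $p$. For a Cartier
divisor $L$ this includes every $r\ge C'n^nL^n$.
\end{Cor}

\begin{proof}
Apply Theorem \ref{main}(ii) with $d=q=1$, so that $\kappa=1$. As
$\nu_1(L,1)\ge C'/r$, we get $\delta_1(L,r)\le\exp(-C'\exp(cr)/r)$. Since
$r\ge C'$, the first claim follows with $c'=c/2$ and $C'$ large. For the second,
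use the bound $\eps_1(L,1)\ge1/n$ of \cite{EKL}.
\end{proof}

The range of $r$ in the first claim is optimal up to the value of $C'$, because
$\eps_1(L,r)\le\eps_1(L,1)$. The closest earlier result is O.~K\"uchle's
inequality \cite{Kuc}
$$\eps_1(L,r)\ge\min\Bigl\{\eps_1(L,1),\ \tfrac12\sqrt[n]{L^n},\
\tfrac1r\sqrt[n]{L^n(r-1)^{n-1}}\Bigr\}.$$
It contains the case $d=1$ of Theorem \ref{order}, and in the range of Corollary
\ref{double} it bounds the defect by $(n-1)/r$.

One would like to know that the defect is exactly zero under the hypothesis of
Theorem \ref{main}(ii). We have neither a proof nor a counterexample. Note also
that, unlike those of \cite{Roe,RR}, our arguments need characteristic zero, and
that we have not computed the constants.

Like \cite{Roe}, we use the homothetic collisions of L.~\'Evain, now for
weighted fat points. Section \ref{collisions} combines them with OpenAI's
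degeneration along a nodal cubic, which changes the weights without changing the
volume. Section \ref{leading} proves Theorem \ref{order} and Corollary
\ref{power}; its one-point part follows the work of Ambro--Ito \cite{AI} and
Fulger--Lozovanu \cite{FL} on successive minima. The main new step is in section
\ref{stretching}. Suppose a collection of fat points leaves only a small volume
$g$ unused. If one of them has suitable algebraic weights, the remaining
sections have small multiplicity at a general point. Differentiation with
respect to a parameter, in the manner of \cite{EKL,Nak}, then shows that another
fat point can be stretched so as to use all but $g^\gamma$ of that volume, where
$\gamma>1$. This costs a bounded number of points, so it can be repeated a
number of times proportional to $r$.

\section{Collisions of weighted fat points}
\label{collisions}

Our statements are homogeneous in $L$, so we allow $L$ to be a positive real
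multiple of an ample Cartier divisor $L_0$. In $H^0(kL)$, the index $k$ runs
over the positive reals for which $kL$ is an integer multiple of $L_0$. Line
bundles are trivialized near the points under consideration.

\begin{Rem}\label{monotone}
Let $Z$ be a subvariety of dimension $d+1$ with $M=\sum\mult_{p_i}Z>0$, and let
$t^{d+1}M<L^{d+1}\cdot Z$. For large $k$, some nonzero section of $kL|_Z$ lies
in the $\lceil kt\rceil$-th power of the maximal ideal at each $p_i$. Its cycle
of zeros has degree $kL^{d+1}\cdot Z$ and total multiplicity at least $ktM$.
Letting $t$ increase gives $\eps_d\le\eps_{d+1}$, hence \eqref{chain}.
\end{Rem}

A \emph{shape} is a vector $a\in\R_{>0}^n$. Its \emph{sides} are the $a_i$, and
its \emph{volume} is $\vol a=a_1\cdots a_n$. The shape $(u,\dots,u)$ is the
\emph{ball} of size $u$. Put
$$S(a)=\Bigl\{\alpha\in\R_{\ge0}^n:\sum\alpha_i/a_i<1\Bigr\},$$
and let $P(a)$ be the space of polynomials with all exponents in $S(a)$. A
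\emph{frame} is a smooth point together with analytic coordinates
$x_1,\dots,x_n$ centered at it. In a frame, $I(a)$ is the ideal of germs with no
exponent in $S(a)$, and for an irreducible curve $\Gamma$ we set
$$\mult_a\Gamma=\sum_{\mathfrak b}\min_i\,a_i\ord_{\mathfrak b}x_i,$$
where $\mathfrak b$ runs over the branches of $\Gamma$ at the point.

A \emph{system} $\A$ is a finite list of shapes, always to be placed at frames
with distinct centers. Its \emph{gap} is $g=L^n-\sum_{a\in\A}\vol a$. Let
$V_k(\A)\subset H^0(kL)$ consist of the sections lying in $I(ka)$ for all
$a\in\A$. Then $\dim V_k(\A)\ge gk^n/n!-o(k^n)$. If some element of $V_k(\A)$
does not vanish on $\Gamma$, then
\begin{equation}\label{adm}
L\cdot\Gamma\ge\sum_{a\in\A}\mult_a\Gamma.
\end{equation}
We call $\A$ \emph{admissible} in the given frames if \eqref{adm} holds for
every $\Gamma$. We say that $\A$ \emph{fits} if for each $t<1$ the system $t\A$
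is admissible in some frames. Thus $r$ balls of size $u$ fit exactly when
$u\le\eps_1(L,r)$. Finally, a space of sections \emph{interpolates} $\A$ if it
maps onto $\bigoplus_{a\in\A}\O/I(a)$.

Given positive weights $w_1,\dots,w_n$, we order monomials by weight and break
ties lexicographically. Each nonzero germ then has a \emph{least exponent}, and
a finite-dimensional space of germs has as many least exponents as its
dimension.

\begin{Lem}\label{jets}
\begin{enumerate}
\item[(a)] If $\A$ is admissible in given frames and $t<1$, then $H^0(kL)$
interpolates $kt\A$ in those frames for all large $k$.
\item[(b)] If for each $t<1$ there are arbitrarily large $k$ such that $H^0(kL)$
interpolates $kt\A$ in some frames, then $\A$ fits.
\item[(c)] If $r$ copies of a shape $b$ with $b_1\le\dots\le b_n$ fit, then
$\eps_d(L,r)^d\ge b_1\cdots b_d$ for $1\le d\le n$.
\end{enumerate}
\end{Lem}

\begin{proof}
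(a) We may assume that $L=L_0$. Choose an integer $N$ and, for each $a\in\A$,
integers $m_i$ with $tNa_i<m_i<Na_i$. Let $\J$ be the ideal sheaf generated at
each of the points by the $x_i^{m_i}$, and let $G$ be the exceptional divisor of
its blow-up $\pi$. The class $N\pi^*L-\mu G$ is ample for small $\mu>0$, and by
\eqref{adm} it is nef for some $\mu>1$. So it is ample for $\mu=1$. Serre
vanishing and \cite[Lemma 5.4.24]{Laz} give
$H^1(kL\otimes\J^{\lfloor k/N\rfloor})=0$ for large $k$, and
$\J^{\lfloor k/N\rfloor}$ is then contained in each $I(kta)$.

(b) Let $\Gamma$ have a branch $\mathfrak b$ at the point carrying $a$, and let
$i$ minimize $a_i\ord_{\mathfrak b}x_i$. Let $m$ be the largest integer less
than $kta_i$. Take a section congruent to $x_i^m$ modulo $I(kta)$, and zero in
the other quotients. It does not vanish on $\Gamma$, because $x_i^m$ has smaller
order on $\mathfrak b$ than any element of $I(kta)$. Hence $\Gamma$ satisfies
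\eqref{adm} for the system $(t-1/(ku))\A$, where $u$ is the smallest side
occurring in $\A$.

(c) Fix $t<1$ and frames in which $H^0(kL)$ interpolates the $r$ copies of $ktb$
for all large $k$. For a $d$-dimensional subvariety $Z$, the number $h^0(Z,kL)$
is at least the sum over the points of the colengths of $I_Z+I(ktb)$. At one of
the points $p$, use the weights $1/b_i$, and let $D\subset\N^n$ be the
complement of the set of least exponents of $I_Z$. The monomials with exponents
in $D\cap S(ktb)$ are independent modulo $I_Z+I(ktb)$. Also, $D$ has at least
$\dim\O/(I_Z+\M^j)$ elements of degree less than $j$, since it contains every
exponent which is not a least exponent of $I_Z+\M^j$.

Write $D$ as a finite disjoint union of translated coordinate orthants. By the
first fact none has dimension greater than $d$, and by the second at least
$\mult_pZ$ of them have dimension $d$. Each of those meets $S(ktb)$ in at least
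$(kt)^db_1\cdots b_d/d!-o(k^d)$ points. So
$L^d\cdot Z\ge t^db_1\cdots b_d\sum\mult_{p_i}Z$.
\end{proof}

Collisions enter as follows. Let $f_1,\dots,f_N$ be germs with least terms
$x^{\alpha_1},\dots,x^{\alpha_N}$. After a small perturbation of the weights,
$x^{\alpha_j}$ is the only term of least weight in $f_j$. As $\zeta\to0^+$, the
function $\zeta^{-w\cdot\alpha_j}f_j(\zeta^{w_1}x_1,\dots,\zeta^{w_n}x_n)$ then
tends to $x^{\alpha_j}$ locally uniformly on $\C^n$. Semicontinuity of rank
gives:
\begin{enumerate}
\item[(H)] For any system placed at frames of $\C^n$, there are frames
arbitrarily near the center at which $\langle f_j\rangle\to\bigoplus\O/I(a)$ has
at least the rank that $\langle x^{\alpha_j}\rangle\to\bigoplus\O/I(a)$ has at
the given frames.
\end{enumerate}

Say that a system $\B$ \emph{replaces} a shape $a$ if $(\B,\A)$ fits whenever
$(a,\A)$ does. The planar construction in part (b) below is OpenAI's \cite{OAI},
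as presented in \cite{Ito,LU}. We include it because we need it in this local
form. Symplectic analogues of these statements are due to Buse and Hind
\cite{BH}.

\begin{Pro}\label{replace}
\begin{enumerate}
\item[(a)] For $a'\in\R^{n-1}_{>0}$, the pair $(a',u)$, $(a',v)$ replaces
$(a',u+v)$.
\item[(b)] If $\vol b=\vol a$ and $b_1,\dots,b_{n-1}\le\frac13\min a_i$, then
$b$ replaces $a$.
\item[(c)] If $\vol a=Nu^n$ with $N\in\N$ and $u\le\frac13\min a_i$, then $N$
balls of size $u$ replace $a$.
\end{enumerate}
\end{Pro}

\begin{proof}
To see that $\B$ replaces $a$, it suffices to show that for each $t<1$ and all
large real $k$ the space $P(ka)$ interpolates $kt\B$ in some frames of $\C^n$.
Indeed, if $(a,\A)$ fits, Lemma \ref{jets}(a) provides sections in $V_k(t\A)$
congruent modulo $I(kta)$ to the monomials of $P(kta)$. By (H), with weights
$1/a_i$, they interpolate $kt^2\B$ in some frames. As $H^0(kL)$ interpolates
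$kt\A$, it also interpolates $(kt^2\B,kt\A)$, and Lemma \ref{jets}(b) applies.

(a) Use the standard coordinates at $0$ and their translates at $(0,\dots,0,1)$.
The problem splits according to the monomials in $x_1,\dots,x_{n-1}$. For each
of them it is Hermite interpolation in $x_n$, which is possible once
$k(1-t)(u+v)\ge2$.

(b) First let $n=2$. Put $W=\max(2a_1,3a_2)\le b_2$ and $H=a_1a_2/W<W$, and
write $b_2=\sigma+jH$ with $j\in\N$ and $0<\sigma\le H$. Near the origin the
cubic $F=x_2^2-x_1^2-x_1^3$ equals $y_1y_2$ in suitable coordinates. Give $y_1$
and $y_2$ the weights $1/\sigma$ and $1/(W-\sigma)$, and let $\Lambda_k$ be the
set of least exponents of $P(ka)$.

A nonzero element of $P(ka)$ has the form $F^if$ with $F\nmid f$ and
$f\in P((k-i/H)a)$. The nonzero polynomial $f(z^2-1,z^3-z)$ has degree at most
$(k-i/H)W$. If $\omega$ is the least weight of $f$, its orders on the two
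branches of $F$ are at least $\sigma\omega$ and $(W-\sigma)\omega$. So
$\omega\le k-i/H$. It follows that $\Lambda_k\subset kQ$, where $Q$ is the convex
quadrilateral with vertices $(0,0)$, $(\sigma,0)$, $(H,H)$, $(0,W-\sigma)$. Its
area is $HW/2=a_1a_2/2$, so $\Lambda_k$ misses only $o(k^2)$ lattice points of
$kQ$.

Let $\Omega$ be a compact subset of the interior of $Q$. The number of ways to
write a lattice point of $k\Omega$ as a sum of two lattice points of $\frac k2Q$
is at least a fixed positive multiple of $k^2$. Since
$\Lambda_{k/2}+\Lambda_{k/2}\subset\Lambda_k$, we get
$k\Omega\cap\Z^2\subset\Lambda_k$ for large $k$.

Call a convex polygon \emph{available} if, for each compact $\Omega$ in its
interior and all large $k$, every shape interpolated in a frame of $(\C^*)^2$ by
the monomials with exponents in $k\Omega$ is also interpolated by $P(ka)$ in
some frame. By (H), $Q$ is available. Availability is preserved by $GL_2(\Z)$
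and by translations, which act through monomial changes of variables and
multiplication by monomials.

It is also preserved by \emph{lowering}, which slides each vertical chord until
its lower end is on the horizontal axis. Indeed, a column of $N$ consecutive
monomials spans the same space as the functions $x_1^ix_2^l(x_2-1)^m$,
$0\le m<N$. After substituting $1+\zeta x_2$ for $x_2$ and dividing by
$\zeta^m$, these tend to $x_1^ix_2^m$. The rounding errors in translating and
lowering are bounded independently of $k$, and are absorbed by taking a slightly
larger convex compact set.

The map $(\alpha_1,\alpha_2)\mapsto(\alpha_2-\alpha_1+\sigma,\alpha_1)$,
followed by lowering, takes $Q$ to the triangle $(0,0)$, $(W,0)$, $(\sigma,H)$.
An integral shear moves the third vertex to $(b_2,H)$. Lowering again gives the
triangle $(0,0)$, $(b_2,0)$, $(W,b_1)$. Exchanging the axes and lowering once
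more gives the closure of $S(b)$, which is therefore available. For suitable
$\Omega$ in its interior, $k\Omega$ contains an integral translate of $S(ktb)$.
Since $P(ktb)$ is invariant under translations of $\C^2$, it interpolates $ktb$
at $(1,1)$, and so does its product with a monomial. This settles $n=2$.

For $n>2$, we claim that $(b_1,b_2,a'')$ replaces $(a_1,a_2,a'')$ if
$b_1b_2=a_1a_2$ and $b_1\le\frac13\min(a_1,a_2)$. Split according to the
monomials in $x_3,\dots,x_n$. For a monomial with
$\omega=\sum_{i\ge3}\alpha_i/a_i<kt$, we need $P((k-\omega)(a_1,a_2))$ to
interpolate $(kt-\omega)(b_1,b_2)$. The planar case gives this, since
$kt-\omega\le t(k-\omega)$ and $k-\omega\ge k(1-t)$. These are finitely many
nonempty Zariski open conditions on a jet of the frame, so one frame satisfies
them all. Now apply the claim successively to the $i$-th and the last side, for
$i=1,\dots,n-1$. The last side only grows, so (b) follows.

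(c) Replace $a$ by $(u,\dots,u,Nu)$, and use (a).
\end{proof}

We refer to (a) as \emph{cutting}; it applies to any side. We shall also need a
variant of K\"uchle's bound \cite{Kuc} for balls of different sizes.

\begin{Lem}\label{start}
Let $\eps_1(L,1)\ge u_1\ge\dots\ge u_R>0$, and suppose that
$\sum_{j<i}u_j^n+(2u_i)^n<L^n$ for all $i<R$. Then the balls of sizes
$u_1,\dots,u_R$ fit.
\end{Lem}

\begin{proof}
Take very general points $p_j$. Suppose that a curve $\Gamma$, with
multiplicities $m_j$, violates \eqref{adm}. At least two of the $m_j$ are
positive; let $i<l$ be the last two such indices. Write
$\{p_i,p_l\}=\{p,p'\}$ with $\mult_p\Gamma\ge\mult_{p'}\Gamma$. For large $k$
there are nonzero sections of $kL$ with order at least $ku_j$ at $p_j$ for
$j<i$, and at least $2ku_i$ at $p$. All of them vanish on $\Gamma$, hence at
$p'$. But $p'$ is very general with respect to the other points.
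\end{proof}

\section{Least monomials at very general points}
\label{leading}

Fix \'etale coordinates $x_1,\dots,x_n$ on a Zariski open set where $L_0$ is
trivial. At a point $p$ of it, use the frame $x-x(p)$ with all weights equal to
$1$. Let $W=(W_k)$ be a graded subalgebra of the section ring of $L$, nonzero in
some positive degree. Let $\Lambda_k(W)$ be the set of least exponents of $W_k$
at a very general point, and put
$$a_i(W)=\sup\{m/k:\ x_i^m\text{ has its exponent in }\Lambda_k(W)\}.$$
These numbers are finite because $\eps_{n-1}(L,1)>0$. For the whole section ring
we write $\Lambda_k$ and $a_i$; clearly $a_i(W)\le a_i$. Keeping the order of
the monomials, we relabel the coordinates so that $a_1\le\dots\le a_n$. The next
lemma is in essence known; compare \cite{AI,FL}.

\begin{Lem}\label{box}
One has $\Lambda_k(W)\subset\prod[0,ka_i(W)]$. The shape $a=(a_1,\dots,a_n)$
fits, and $\vol a\le L^n\le n!\vol a$.
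\end{Lem}

\begin{proof}
Let $\alpha\in\Lambda_k(W)$. Near a general point we can choose $f_p\in W_k$,
holomorphic in $p$, with least term $(x-x(p))^\alpha$. If $\alpha_i>0$,
differentiating with respect to $x_i(p)$ gives an element of $W_k$ whose least
exponent is $\alpha$ with its $i$-th entry lowered by one. So $\Lambda_k(W)$ is
closed under lowering entries. This gives the inclusion, and with it
$L^n\le n!\vol a$.

Let $t<t'<1$. Choose $k_0$ and $m_i>t'k_0a_i$ such that each $x_i^{m_i}$ is the
least monomial of a section of $k_0L$. For $\alpha\in S(kta)\cap\N^n$ we have
$k_0\sum\lceil\alpha_i/m_i\rceil\le kt/t'+nk_0$. Multiplying sections and then
lowering entries, we get $\alpha\in\Lambda_k$ if $k$ is large. By triangularity
$H^0(kL)$ interpolates $kta$. So $a$ fits, and $\vol a\le L^n$ by Lemma
\ref{jets}(c).
\end{proof}

Theorem \ref{order} will follow from a more precise statement.

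\begin{Pro}\label{level}
Given $r\ge1$, choose $h\le a_n$ so that the shape $b=b(r)$ with sides
$b_i=\min(a_i,h)$ has volume $(\vol a)/r$. Then for $1\le d\le n$
$$2^{-d}\,b_1\cdots b_d\le\eps_d(L,r)^d\le n!\,(4\,n!)^{n-d}\,b_1\cdots b_d.$$
\end{Pro}

\begin{proof}
Cut the $i$-th side of $a$ into $\lceil a_i/b_i\rceil$ equal parts. This yields
at least $r$ shapes with sides at least $b_i/2$, and Lemma \ref{jets}(c) gives
the lower bound.

For the upper bound, put $\beta=1/(2\,n!)$ and take very general points
$p_1,\dots,p_r$. By Lemma \ref{box}, vanishing to order $k\beta h$ at one of them
imposes at most
$$\prod_i\bigl(k\min(a_i,\beta h)+1\bigr)\le\beta k^n\vol b+o(k^n)$$
conditions on $H^0(kL)$; here we use $b_n=h$. Fix $l$, and let $W_k$ consist of
the sections with order at least $k\beta h$ at all the points except $p_l$. Then
$\dim W_k\ge\beta k^n\vol a-o(k^n)$, so $\prod a_i(W)\ge\beta\prod a_i$. Hence
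$a_i(W)\ge\beta a_i\ge\beta b_i$ for each $i$.

The point $p_l$ is very general with respect to $W$. So for a suitable $k$, and
all $i$ and $l$, some section of $kL$ has order at least $k\beta b_i/2$ at all
$r$ points and has a power of $x_i$ as its least monomial at $p_l$. Let
$\Sigma_i$ be the linear system of sections with order at least $k\beta b_i/2$
at all the points. At each $p_l$, powers of $x_i,\dots,x_n$ are among its least
monomials, so its base locus has dimension less than $i$ there.

Start with $Z_n=X$. Given $Z_i$, intersect it with a general member of
$\Sigma_i$, and let $Z_{i-1}$ be the part of the resulting cycle whose
components contain some $p_l$. These intersections are proper. Thus
$L^d\cdot Z_d\le k^{n-d}L^n$, while $Z_d$ has multiplicity at least
$\prod_{i>d}(k\beta b_i/2)$ at every $p_l$. Since $L^n\le n!\,r\vol b$, the
upper bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order} and Corollary \ref{power}]
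Put $A_j=a_1\cdots a_j$ and $B_j=b_1\cdots b_j$. As $\log B_j$ is convex in $j$
and $B_j\le A_j$,
$$B_d\le A_j^{\frac{n-d}{n-j}}B_n^{\frac{d-j}{n-j}}\qquad(0\le j\le d).$$
Equality holds when $j$ is the number of indices $i\le d$ with $a_i\le h$. By
Proposition \ref{level}, the numbers $B_d$, $A_j$ and $B_n$ agree with
$\eps_d(L,r)^d$, $\eps_j(L,1)^j$ and $L^n/r$ up to factors depending on $n$.
This proves the theorem.

Likewise $\nu_d(L,r)$ agrees up to such a factor with $\Phi(b(r))$, where
$\Phi(b)=(b_1\cdots b_d)^{n/d}/\vol b$. If $1=y_1\le\dots\le y_n$, then
$y_1\cdots y_d\le(\vol y)^{(d-1)/(n-1)}$, that is,
$\Phi(y)\le(\vol y)^{-\kappa}$. Either $b(qs)$ is a ball, and then
$\Phi(b(qs))=1$, or this inequality applies to $y_i=b_i(q)/b_i(qs)$, which has
volume $s$. Therefore
\begin{equation}\label{growth}
\nu_d(L,qs)\ge c_1\min\{1,\ s^\kappa\nu_d(L,q)\}
\end{equation}
with $c_1=c_1(n)>0$. The corollary is the case $q=1$, $d=n-1$.
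\end{proof}

The same inequality applies to $y_i=b_i(q)/b_1(q)$. Since
$b_1(q)\le a_1\le\eps_1(L,1)$, it gives
\begin{equation}\label{range}
\nu_d(L,q)\le C_1\bigl(q\,\nu_1(L,1)\bigr)^\kappa,\qquad C_1=C_1(n).
\end{equation}

\begin{Rem}\label{sharp}
Let $X=\P^1\times\P^{n-1}$ and $L=\O(1,m)$. The shape $(1,m,\dots,m)$ fits, so
$\eps_d(L,1)^d\ge m^{d-1}$. The cycles $\P^1\times Z$, together with
\eqref{chain} on $\P^{n-1}$, give
$\eps_d(L,s)^d\le d\,m^{d-1}s^{-(d-1)/(n-1)}$. Hence
$$\nu_d(L,s)\le d^{n/d}s^\kappa\nu_d(L,1),$$
and $\nu_d(L,1)$ has the order of $m^{1-n/d}$. Letting $m\to\infty$, we see that
the power in Theorem \ref{main}(i) cannot exceed $d^{n/d}s^\kappa$. If
$\kappa'>\kappa$, we can let $s,m\to\infty$ so that
$s^{\kappa'}\nu_d(L,1)\to\infty$ and $s^\kappa\nu_d(L,1)\to0$. Then
$\delta_d(L,s)\to1$ while $\delta_d(L,1)^{\exp(cs)}\to0$, so (ii) also fails for
$\kappa'$.
\end{Rem}

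The last result of this section compares defects in different dimensions.

\begin{Lem}\label{compare}
There is $C_2=C_2(n)$ such that $\delta_1(L,q)^n\le C_2\,q\,\delta_d(L,q)$ for
$1\le d\le n-1$.
\end{Lem}

\begin{proof}
Normalize $L^n=q$, and put $\sigma=\eps_{n-1}(L,q)^{1-n}\ge1$ and
$y=(q(\sigma^n-1))^{1/n}$. We claim that $\eps_1(L,q)\ge1-y$, and may assume
$y<1$.

Take very general $p_1,\dots,p_q$, and let $W_k$ consist of the sections with
order at least $k\sigma$ at all of them except $p_l$. A nonzero section of $kL$
has total order at most $kq\sigma$ at the $q$ points. So a nonzero element of
$W_k$ has order at most $k\sigma$ at $p_l$. Counting least exponents with Lemma
\ref{box} gives, for each $i$,
$$0<q-(q-1)\sigma^n\le\sigma^n-(\sigma-a_i(W))^n.$$
Thus $a_i(W)\ge1-y$. Sections whose least monomials are powers of
$x_1,\dots,x_n$ have an isolated common zero at $p_l$, so no curve through $p_l$
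lies on all of them. This proves the claim.

Now $\delta_1(L,q)\le ny$, and $\sigma^n\le(1-\delta_d(L,q))^{1-n}$ by
\eqref{chain}. The lemma follows if $\delta_d(L,q)\le1/2$, and it is trivial
otherwise.
\end{proof}

\section{Stretching a fat point}
\label{stretching}

Let $\lambda>3$ be the positive root of $z^n-3z^{n-1}-1$. By Rouch\'e's theorem
the other roots have modulus at most some $\rho<1$. In particular the polynomial
is irreducible over $\Q$. Define $\theta\in(0,1)$ by
$\rho=(\rho/\lambda)^\theta$. For a positive integer $M$, the entries of
$$w=(M\lambda^{n-1},\dots,M\lambda,1)$$
form a $\Q$-basis of $\Q(\lambda)$. Let $a^*$ be the shape of volume $1$
proportional to $(1/w_1,\dots,1/w_n)$. We fix $M$ so large that
$a_1^*,\dots,a_{n-1}^*\le1/3$. By Proposition \ref{replace}(b), $a^*$ replaces
the ball of volume $1$. All these choices depend only on $n$.

\begin{Lem}\label{probe}
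There is $C_3=C_3(n)$ with the following property. Let $\A=(a^*,\A')$ be
admissible in given frames, with gap $0<g\le1$. Then for each $k$ there is a
dense Zariski open subset of $X$ at whose points every nonzero element of
$V_k(\A)$ has order at most $C_3kg^\theta$.
\end{Lem}

\begin{proof}
Take least exponents in the frame of $a^*$, with weights $1/a_i^*$. Let
$0\ne f\in V_k(\A)$ have least exponent $\alpha$, of weight $k\omega\ge k$. We
first show that $\omega\le1+g$.

Fix $t<1$. By Lemma \ref{jets}(a), for large $k'$ the space $V_{k'}(t\A')$ has
dimension
$$\bigl(L^n-t^n(L^n-1-g)\bigr)k'^n/n!+o(k'^n),$$
and every lattice point of $S(k'ta^*)$ is among its least exponents. Let $R$ be
the convex hull of $S(ta^*)$ and $\alpha/k$. It has Euclidean volume
$t^{n-1}\omega/n!$. An interior point of $R$ has the form
$\mu\alpha/k+(1-\mu)y$, with $0\le\mu<1$ and $y$ interior to $S(ta^*)$. If
$\beta\in\N^n$ and $\beta/k'$ is near that point, then for
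$j=\lfloor\mu k'/k\rfloor$ and $k'$ large we have
$\beta-j\alpha\in S((k'-jk)ta^*)$. Multiplying by $f^j$ shows that $\beta$ is a
least exponent of $V_{k'}(t\A')$. Exhausting the interior of $R$ by compact
sets, we get $t^{n-1}\omega\le L^n-t^n(L^n-1-g)$. Now let $t\to1$.

The least exponents of $V_k(\A)$ therefore lie in the slab
$$\Bigl\{\alpha\in\R_{\ge0}^n:\ k\le\sum\alpha_i/a_i^*\le k(1+g)\Bigr\}.$$
Consider the integral linear forms
$\ell_j(\alpha)=\sum_i\operatorname{Tr}_{\Q(\lambda)/\Q}(\lambda^jw_i)\alpha_i$
for $j\ge0$. Any $n$ consecutive ones are independent, since the trace form is
nondegenerate. The coefficients of $\ell_j$ are $\lambda^jw_i+O(\rho^j)$, so on
the slab it varies by $O(k(\lambda^jg+\rho^j))$. Choose $j$ with
$(\rho/\lambda)^{j+1}<g\le(\rho/\lambda)^j$. Then
$\lambda^jg\le\rho^j\le g^\theta/\rho$, and each of
$\ell_{j+1},\dots,\ell_{j+n}$ varies by $O(kg^\theta)$ on the slab.

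The substitution $x^\alpha\mapsto\prod_iz_i^{\ell_{j+i}(\alpha)}$ is a local
isomorphism at $(1,\dots,1)$. It turns a nonzero polynomial with exponents in
the slab into a Laurent monomial times a polynomial of degree at most
$C_3kg^\theta$. So such polynomials inject into the jets of order
$\lfloor C_3kg^\theta\rfloor$ at $(1,\dots,1)$. By (H), $V_k(\A)$ injects into
the jets of that order at some smooth point of $X$, hence on a Zariski open set.
\end{proof}

\begin{Lem}\label{stretch}
Let $\A$ be admissible in given frames, with gap $g>0$, and let it contain a
ball of size $u$ at a point $p$. Let $\tau>0$. Suppose that for each $k$, at a
general point of $X$, every nonzero element of $V_k(\A)$ has order at most
$k\tau$. If $\eta>0$ and
$$\eta(u+\tau)^n<g,$$
then the system obtained by changing the ball to $(u,\dots,u,u(1+\eta))$ is
admissible, after a linear change of coordinates at $p$.
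\end{Lem}

\begin{proof}
For $\xi\in\C^{n-1}$, use the coordinates $y_i=x_i-\xi_ix_n$ $(i<n)$ and
$y_n=x_n$ at $p$. Let $\A_\xi$ be the new system placed in these coordinates.
Suppose that for every $\xi$ some curve $\Gamma_\xi$ violates \eqref{adm} for
$\A_\xi$. It satisfies \eqref{adm} for $\A$, so on some branch at $p$ we have
$\ord y_n<\ord y_i$ for all $i<n$. That branch has tangent direction $[\xi:1]$.

Give $y^\alpha$ the weight $|\alpha|+\eta|\alpha'|$, where
$|\alpha|=\sum_{i\le n}\alpha_i$ and $|\alpha'|=\sum_{i<n}\alpha_i$. An element
of $V_k(\A)$ belongs to $V_k(\A_\xi)$ exactly when all its terms have weight at
least $ku(1+\eta)$. We impose the stronger condition that all terms have weight
at least $k(u+\eta(u+\tau))$. Terms with $|\alpha|<ku$ are already absent, and
the others to be removed satisfy
$$|\alpha'|+\frac{|\alpha|-ku}{\eta}<k(u+\tau).$$
There are at most $\eta(u+\tau)^nk^n/n!+o(k^n)$ of them, which is less than
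$\dim V_k(\A)$ for large $k$. The resulting linear equations are polynomial in
$\xi$, so they have a nonzero solution $f_\xi\in V_k(\A)\otimes\C[\xi]$.

Since $\partial y_i/\partial\xi_i=-y_n$, a derivative in $\xi$ lowers weights by
at most $\eta$. Hence $\partial_\xi^\beta f_\xi\in V_k(\A_\xi)$ for
$|\beta|\le k\tau$, and all these sections vanish on $\Gamma_\xi$. Let $\Sigma$
be their common zero set in $(X\setminus\{p\})\times\C^{n-1}$. Let $X'$ be the
blow-up of $p$, with exceptional divisor $E$. The closure of $\Sigma$ in
$X'\times\C^{n-1}$ contains the irreducible set of pairs $([\xi:1],\xi)$, so one
of its components, $\Sigma_0$, contains that set. The closure of the image of
$\Sigma_0$ in $X'$ is irreducible, contains $E$, and is not contained in $E$. It
is therefore $X'$.

Thus $\Sigma_0$ dominates both $X$ and $\C^{n-1}$. For a general point
$(z,\xi_0)\in\Sigma_0$, the point $z$ is general in $X$ and $f_{\xi_0}\ne0$. By
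generic smoothness, $\Sigma_0\to X$ has a local holomorphic section
$x\mapsto(x,\varphi(x))$ through $(z,\xi_0)$. Taylor's formula in $\xi$ gives
$$f_{\xi_0}(x)=\sum_{|\beta|>k\tau}\frac{(\xi_0-\varphi(x))^\beta}{\beta!}\,
\partial_\xi^\beta f_\xi(x)\Big|_{\xi=\varphi(x)}.$$
So $f_{\xi_0}$ has order greater than $k\tau$ at $z$, a contradiction.
\end{proof}

Put $\gamma=1+\theta/2$. Fix $0<g_0\le1/2$ so small that $g_0^{\theta/2}\le1/3$
and
$$(1-g^{\theta/2})(1+2C_3g^\theta)^n<1\qquad\text{for }0<g\le g_0.$$

\begin{Pro}\label{step}
Let $\A$ be a system that fits, with gap $0<g\le g_0$. Suppose that it contains
$a^*$ and a ball of volume $u^n=1-e$, where $e>0$ and $g-e\ge g^\gamma$. Then it
still fits when that ball is changed to the shape $(u,\dots,u,u^{1-n})$, of
volume $1$.
\end{Pro}

\begin{proof}
Put $\eta=e/u^n$ and $\tau=C_3g^\theta$. As $u\ge1/2$,
$$\eta(u+\tau)^n=e(1+\tau/u)^n\le g(1-g^{\theta/2})(1+2C_3g^\theta)^n<g.$$
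For $t<1$, the system $\A$ is admissible for $t^{-1}L$ in some frames, with a
gap that tends to $g$ as $t\to1$. The strict inequality above persists for $t$
near $1$, so Lemmas \ref{probe} and \ref{stretch} apply to $t^{-1}L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (ii). Put $K=9^n$, and fix an integer $m$ with $2^n/m\le g_0$ and
$m^{-1/n}\le\frac13\min a_i^*$. Let $r=qs$. We have $s\ge C$, and
$r\,\nu_1(L,1)\ge(C/C_1)^{1/\kappa}$ by \eqref{range}. So by the choice of $C$ we
may assume that $s$ and $r\,\nu_1(L,1)$ exceed any given function of $n$.

Normalize $L^n=r/m$, and call a ball \emph{small} if its volume is $1/m$. If
$\delta_1(L,q)=0$, then $\delta_1(L,r)=0$ by Proposition \ref{replace}(c).
Otherwise set
$$N=\Bigl\lfloor\frac{s}{4Km}\Bigr\rfloor,\qquad J=qN\ge\frac{r}{8Km},\qquad
g=\frac1m\min\{2^n,\ r\,\delta_1(L,q)\}\in(0,g_0].$$

We claim that $J$ balls of volume $2K-g/J$ fit together with $r-2KmJ$ small
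balls. This system has gap $g$. If $g=2^n/m$, we use Lemma \ref{start}. Indeed,
$\eps_1(L,1)^n=r\,\nu_1(L,1)/m\ge2K$. The volume condition holds for the large
balls because $2KJ\le L^n/2$ and $r$ is large, and for the small ones by the
value of $g$.

If instead $g=r\,\delta_1(L,q)/m$, then $q$ balls of volume $v=s/m-g/q$ fit. Cut
each into two shapes, of volumes $2KN-g/q$ and $s/m-2KN$. As $s$ is large, $v$ is
large and all their sides are at least $v^{1/n}/3$. By Proposition
\ref{replace}(c), the first is replaced by $N$ equal balls and the second by
$s-2KmN$ small balls. The claim follows.

Now put $g_1=g/(2J)$ and $g_{j+1}=g_j^\gamma$, and define
$$e_j=g_j-g_{j+1}\quad(1\le j\le J-2),\qquad e_{J-1}=g_{J-1},\qquad e_J=0.$$
Then $\sum e_j=g_1$. Let $e_j'=2g_1-e_j$. Cut the $j$-th large ball into two
shapes, of volumes $K-e_j$ and $K-e_j'$. Their sides are at least $3$, so each is
replaced by $K$ equal balls, of volume $1-e_j/K$ or $1-e_j'/K$ respectively.
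Since $e_J=0$, some of these have volume $1$, and we replace one of those by
$a^*$. The gap is still $g$.

Next we use Proposition \ref{step} to stretch balls to volume $1$, one at a
time. If $G$ and $G'$ are the gaps before and after a step, we must check that
$G'\ge G^\gamma$. First stretch all the balls of volumes $1-e_j'/K$. At each step
$G'\ge g_1$ and $G-G'\le2g_1$, so $G'\ge G/3\ge G^\gamma$. After these steps the
gap is $g_1$. Then, for $j=1,\dots,J-2$ in turn, stretch the $K$ balls of volume
$1-e_j/K$. Here $g_j\ge G\ge G'\ge g_{j+1}$, so again $G'\ge G^\gamma$.

Besides the small balls we now have $2KJ$ shapes. All have volume $1$, except
for $K$ balls of volume $1-g_{J-1}/K$, and all their sides are at least
$\min a_i^*$. By the choice of $m$, each is replaced by $m$ equal balls. Thus $r$
balls of volume $(1-g_{J-1})/m$ fit, which means that
$$\delta_1(L,r)\le g_{J-1}=g_1^{\gamma^{J-2}}.$$
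Finally $g_1\le4K\min\{2^n/r,\ \delta_1(L,q)\}$. By Lemma \ref{compare}, and
since $q\le r$ and $r$ is large,
$$g_1^{n+2}\le(4K)^{n+2}\,\frac{4^n}{r^2}\,C_2\,q\,\delta_d(L,q)\le\delta_d(L,q).$$
As $J\ge r/(8Km)$, we have $\gamma^{J-2}/(n+2)\ge\exp(c_2r)$ for some
$c_2=c_2(n)>0$. With \eqref{chain}, this proves (ii) for every $c\le c_2$.

For (i), we may assume $C\ge1$. Take $c=\min\{c_2,c_1/C\}$, and choose $s_0$ so
that $cs_0^\kappa\ge2$ for every $d$. Write $\nu=\nu_d(L,q)$. If
$s^\kappa\nu\ge C$, then (i) follows from (ii), because $\exp(cqs)\ge cs^\kappa$.
If not, \eqref{growth} gives $\nu_d(L,qs)\ge cs^\kappa\nu$, and by Bernoulli's
inequality
$$\delta_d(L,qs)\le1-cs^\kappa\nu\le(1-\nu)^{cs^\kappa}.$$
The optimality of $\kappa$ was shown in Remark \ref{sharp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AI} F.~Ambro and A.~Ito, \emph{Successive minima of line bundles},
Adv. Math. \textbf{365} (2020); arXiv:1901.09341.

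\bibitem{Bir} P.~Biran, \emph{Constructing new ample divisors out of old ones},
Duke Math. J. \textbf{98} (1999), 113--135.

\bibitem{BH} O.~Buse and R.~Hind, \emph{Ellipsoid embeddings and symplectic
packing stability}, Compos. Math. \textbf{149} (2013); arXiv:1112.1149.

\bibitem{EKL} L.~Ein, O.~K\"uchle and R.~Lazarsfeld, \emph{Local positivity of
ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem{FL} M.~Fulger and V.~Lozovanu, \emph{Infinitesimal successive minima,
partial jets and convex geometry}, arXiv:2503.11042.

\bibitem{Ito} A.~Ito, \emph{Nagata's conjecture and multipoint Seshadri
constants via Newton--Okounkov bodies}, arXiv:2612.12634.

\bibitem{Kuc} O.~K\"uchle, \emph{Multiple point Seshadri constants and the
dimension of adjoint linear series}, Ann. Inst. Fourier \textbf{46} (1996),
63--71.

\bibitem{LU} A.~Laface and L.~Ugaglia, \emph{Maximal multipoint Seshadri
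constants and non-polyhedral nef cones}, arXiv:2612.07738.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I},
Springer, 2004.

\bibitem{Nag} M.~Nagata, \emph{On the 14-th problem of Hilbert}, Amer. J. Math.
\textbf{81} (1959), 766--772.

\bibitem{Nak} M.~Nakamaye, \emph{Seshadri constants at very general points},
Trans. Amer. Math. Soc. \textbf{357} (2005); arXiv:math/0403313.

\bibitem{OAI} OpenAI, \emph{Nagata's conjecture for plane curves};
\emph{Maximal Seshadri constants on arbitrary polarized surfaces};
\emph{Maximal multipoint Seshadri constants in higher dimensions}, preprints
(2026), \texttt{github.com/openai/math}.

\bibitem{Roe} J.~Ro\'e, \emph{On Nagata's conjecture}, arXiv preprint (2003);
published as \emph{A relation between one-point and multi-point Seshadri
constants}, J. Algebra \textbf{274} (2004), 643--651.

\bibitem{RR} J.~Ro\'e and J.~Ross, \emph{An inequality between multipoint
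Seshadri constants}, Geom. Dedicata \textbf{140} (2009); arXiv:0804.1662.

\bibitem{Sze} T.~Szemberg, \emph{Global and local positivity of line bundles},
Habilitationsschrift, Essen, 2001.

\end{thebibliography}

\end{document}
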